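\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true,colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Einstein metrics on $F^4/\diag(F)$]{An elementary classification of invariant Einstein metrics on the Ledger--Obata space $F^4/\diag(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Nikonorov and Nikonorova showed by a Gr\"obner basis computation that, for every connected compact simple Lie group $F$, the invariant Einstein metrics on $F^4/\diag(F)$ form three classes under isometry and homothety. We give a short proof that can be checked by hand. Its main step is a sum of squares identity which forces an Einstein metric to have an extra symmetry.

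\vspace{2mm}
\noindent Key words and phrases: Ledger--Obata space, homogeneous Einstein metric, scalar curvature, generalized Wallach space.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a connected compact simple Lie group and let $m\geq 2$. The quotient $F^m/\diag(F)$ of the $m$-th power of $F$ by the diagonal subgroup is known as a \emph{Ledger--Obata space}, after \cite{LO}. It is diffeomorphic to $F^{m-1}$, and for $m=2$ it is the group $F$ regarded as a symmetric space. A metric on it is \emph{invariant} if it is preserved by $F^m$. The negative of the Killing form of $F^m$ induces one such metric, the \emph{standard} metric.
\smallskip

We are concerned with the invariant metrics $g$ that are Einstein, that is, satisfy $\Ric(g)=\lambda g$ for a constant $\lambda$; see \cite{Bes} for background. The isotropy representation is a sum of $m-1$ equivalent modules, so one cannot restrict attention to metrics that are diagonal in a fixed decomposition. Yu.G.~Nikonorov \cite{Nik2002} settled the case $m=3$, where there are two Einstein metrics up to isometry and homothety. For $m=4$ the answer is the main theorem of Z.~Chen, Yu.G.~Nikonorov and Yu.V.~Nikonorova.

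\begin{theorem}[{\cite[Theorem 1]{CNN}}]\label{thm1}
For every connected compact simple Lie group $F$, the number of invariant Einstein metrics on $F^4/\diag(F)$, counted up to isometry and homothety, is three.
\end{theorem}

The proof in \cite{CNN} parameterizes the metrics by triangular matrices and solves six polynomial equations by Gr\"obner basis elimination in Maple. This gives a table of $29$ solutions, which are then sorted into three classes by a list of matrix identities. (The same paper gives a lower bound for the number of Einstein metrics for arbitrary $m$, by a short and independent product construction that we do not revisit.) Later work on Ledger--Obata spaces treats naturally reductive, geodesic orbit and reducible metrics \cite{NN} and the stability of the standard metric \cite{GL}. We know of no other proof of Theorem~\ref{thm1}.
\smallskip

Here we prove Theorem~\ref{thm1} without a computer. We use the decomposition that makes $F^4/\diag(F)$ a generalized Wallach space \cite{Nik2016}. Diagonal Einstein metrics on such spaces were studied in \cite{LNF,CN}; we allow all invariant metrics, and take the six entries of the \emph{inverse} metric as unknowns. The Einstein condition then consists of two cubic equations and their cyclic permutations. If an off-diagonal entry vanishes, they are solved in a few lines. Otherwise their differences give three homogeneous linear systems of size $2\times 2$, and \emph{the sum of the three determinants is a positive sum of squares}. So one of the systems has only the zero solution, which means that the metric is preserved by a transposition of two factors of $F^4$. After that only a linear equation remains to be solved.
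\smallskip

We quote two general facts, the formula for the scalar curvature of a homogeneous metric and the variational principle, both stated in Section~\ref{sec2}. The use of the variational principle for these spaces comes from \cite{Nik2002,CNN}. We also follow \cite{CNN} in obtaining isometries from permutations of the factors and from different identifications with $F^3$, and in separating the metrics by their volumes. The tensor notation is that of \cite{NN}. No result of these papers is assumed.
\smallskip

Section~\ref{sec2} derives the Einstein equations, Section~\ref{sec3} solves them, and Section~\ref{sec4} sorts the solutions by isometry type.

\section{Invariant metrics and the Einstein equations}\label{sec2}

Put $G=F^4$ and $H=\diag(F)$. Let $\mathfrak f$ be the Lie algebra of $F$, let $p=\dim F$, and let $\langle\cdot,\cdot\rangle$ be the negative of the Killing form of $\mathfrak f$.

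\subsection{Coordinates on the set of metrics}
The Lie algebra of $G$ is $\mathfrak g=\mathbb R^4\otimes\mathfrak f$, with $[v\otimes X,w\otimes Y]=vw\otimes[X,Y]$, where $vw$ is the coordinatewise product. The vectors
\[
e_0=(1,1,1,1),\quad e_1=(1,1,-1,-1),\quad e_2=(1,-1,1,-1),\quad e_3=(1,-1,-1,1)
\]
are orthogonal, have squared length $4$, and satisfy $e_i^2=e_0$, $e_2e_3=e_1$, $e_3e_1=e_2$, $e_1e_2=e_3$. Let $V$ be the span of $e_1,e_2,e_3$, and write its elements as $v=v_1e_1+v_2e_2+v_3e_3$. The Lie algebra of $H$ is $e_0\otimes\mathfrak f$, and $\mathfrak p=V\otimes\mathfrak f$ is an $\Ad(H)$-invariant complement to it.

The complexification of $\mathfrak f$ is simple, so by Schur's lemma every invariant bilinear form on $\mathfrak f$ is a multiple of $\langle\cdot,\cdot\rangle$. Hence the invariant metrics on $G/H$ are exactly those given on $\mathfrak p$ by
\[
g(v\otimes X,w\otimes Y)=(v,w)\,\langle X,Y\rangle,
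\]
where $(\cdot,\cdot)$ is an inner product on $V$. We describe $g$ by the inverse of the Gram matrix $\bigl((e_i,e_j)\bigr)$. This is an arbitrary positive definite matrix
\[
K=\begin{pmatrix} a&z&y\\ z&b&x\\ y&x&c\end{pmatrix},
\qquad D:=\det K=abc+2xyz-ax^2-by^2-cz^2,
\]
which we abbreviate as $K=(a,b,c;x,y,z)$. Scalar matrices correspond to multiples of the standard metric.

Permutations of the factors of $G$ preserve $H$, so they carry each invariant metric to an isometric one. Those that fix the first factor permute $e_1,e_2,e_3$, and the double transpositions change the signs of two of these vectors. Thus the symmetric group $S_4$ acts on the matrices $K$ by \emph{permuting the pairs $(a,x)$, $(b,y)$, $(c,z)$ and changing the signs of two of $x,y,z$}. The word ``cyclic'' will always refer to cyclic permutations of these three pairs.

\subsection{The scalar curvature}
For a homogeneous space of a compact group, the scalar curvature of an invariant metric $g$ is
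\begin{equation}\label{besse}
S=-\frac12\sum_i B(Z_i,Z_i)-\frac14\sum_{i,j}\bigl|[Z_i,Z_j]_{\mathfrak p}\bigr|_g^2,
\end{equation}
where $B$ is the Killing form of $\mathfrak g$ and $\{Z_i\}$ is a $g$-orthonormal basis of $\mathfrak p$ \cite[Corollary~7.39]{Bes}.

\begin{lem}\label{scal}
The metric with matrix $K$ has scalar curvature
\[
S=\frac p2\Bigl(4\tr K-\frac ND\Bigr),\qquad
N=\sum_{\rm cyclic}\bigl(b^2c^2-x^4+2y^2z^2-2a^2x^2\bigr).
\]
\end{lem}

\begin{proof}
Take orthonormal bases $v^1,v^2,v^3$ of $\bigl(V,(\cdot,\cdot)\bigr)$ and $X_1,\dots,X_p$ of $\bigl(\mathfrak f,\langle\cdot,\cdot\rangle\bigr)$. Then $\sum_r v^r_iv^r_j=K_{ij}$, and $\sum_{k,l}|[X_k,X_l]|^2=p$ by the definition of the Killing form. Apply \eqref{besse} to the basis $v^r\otimes X_k$. The first term is $2p\tr K$. The $V$-component of a product $vw$ is
\[
(v_2w_3+v_3w_2)e_1+(v_3w_1+v_1w_3)e_2+(v_1w_2+v_2w_1)e_3 .
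\]
Hence the second term is $-\frac p4\sum_{i,j}M_{ij}\,(e_i,e_j)$, where $M$ is the symmetric matrix with
\begin{align*}
M_{11}&=\sum_{r,s}(v^r_2v^s_3+v^r_3v^s_2)^2=2(bc+x^2),\\
M_{23}&=\sum_{r,s}(v^r_3v^s_1+v^r_1v^s_3)(v^r_1v^s_2+v^r_2v^s_1)=2(yz+ax),
\end{align*}
and cyclically. Since $(e_1,e_1)=(bc-x^2)/D$ and $(e_2,e_3)=(yz-ax)/D$, we get $\sum_{i,j}M_{ij}\,(e_i,e_j)=2N/D$.
\end{proof}

\subsection{The equations}
An invariant metric on a homogeneous space of a compact group is Einstein if and only if it is a critical point of $S$ among the invariant metrics of the same volume (see \cite[\S1]{WZ} or \cite[4.23]{Bes}). In our case the volume is a constant multiple of $D^{-p/2}$. So, by Lemma~\ref{scal}, $K$ is Einstein if and only if
\begin{equation}\label{lagr}
dN-4D\,d(\tr K)=4t\,dD
\end{equation}
for some $t\in\mathbb R$. The coefficients of $da$ and $dx$ give
\begin{align}
2t(bc-x^2)&=a(b^2+c^2-2x^2)-2D,\label{A}\\
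2t(ax-yz)&=x(a^2+x^2-y^2-z^2),\label{X}
\end{align}
and the other four equations are their cyclic permutations. Expanding $D$, we can also write \eqref{A} as
\begin{equation}\label{A2}
2t(bc-x^2)=a(b-c)^2+2(by^2+cz^2-2xyz).
\end{equation}

\section{Solution of the Einstein equations}\label{sec3}

In this section we prove the following.

\begin{pred}\label{list}
Up to a positive factor and the action of $S_4$, the invariant Einstein metrics on $F^4/\diag(F)$ are given by
\begin{align*}
K_0&=(1,1,1;0,0,0), & K_1&=(3,1,1;0,0,1),\\
K_2&=(3,3,3;-1,-1,-1), & K_3&=\tfrac15(23,11,11;-1,-5,-5).
\end{align*}
\end{pred}

These matrices are positive definite, and substitution shows that they satisfy \eqref{X}, \eqref{A2} and their cyclic permutations, with $t=0$ for $K_0$ and $t=1$ for the others.

Conversely, let $(K,t)$ be a solution with $K$ positive definite. Since $bc>x^2$, the form $by^2+cz^2-2xyz$ is positive definite in $(y,z)$. Thus \eqref{A2} gives $t\geq0$. If $t=0$, it gives $b=c$ and $y=z=0$, and the same holds cyclically, so $K$ is a multiple of $K_0$. The equations are homogeneous in $(K,t)$, so \emph{for the rest of this section we may assume that $t=1$}.

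\subsection{The case $xyz=0$}
By \eqref{X}, $x=0$ implies $yz=0$. So at least two of $x,y,z$ vanish, and we may assume $x=y=0$. The three equations \eqref{A2} become
\begin{equation}\label{block}
2bc=a(b-c)^2+2cz^2,\qquad 2ca=b(c-a)^2+2cz^2,\qquad 2(ab-z^2)=c(a-b)^2.
\end{equation}
If $z=0$, the three numbers $a(b-c)$, $b(c-a)$, $c(a-b)$ have sum zero and the same square $2abc>0$, which is impossible. So $z\neq0$, and the third equation \eqref{X} gives $z^2=2c-c^2$.

The last equation in \eqref{block} shows that $a\neq b$. The difference of the first two is $(a-b)(ab-c^2-2c)=0$. Hence $ab=c^2+2c$ and $ab-z^2=2c^2$. The first equation now reduces to $(a+b)c^2=2c(ab-z^2)$, that is, $a+b=4c$, and the last to $(a-b)^2=4c$. Therefore
\[
16c^2-4c=4ab=4c^2+8c .
\]
So $c=1$, $\{a,b\}=\{3,1\}$ and $z=\pm1$, and $K$ is in the orbit of $K_1$.

\subsection{The case $xyz\neq0$}
Put
\[
\xi=\frac{yz}{x},\quad \eta=\frac{zx}{y},\quad \zeta=\frac{xy}{z},\qquad
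\alpha=a-\xi,\quad \beta=b-\eta,\quad \gamma=c-\zeta,
\]
so that $x^2=\eta\zeta$, $y^2=\zeta\xi$, $z^2=\xi\eta$. Equation \eqref{A}, and equation \eqref{X} divided by $x$, take the form
\begin{align}
2D&=a(b^2+c^2)-2bc-2(a-1)\eta\zeta,\label{A3}\\
0&=P_a:=a^2-2a+2\xi+\eta\zeta-\xi(\eta+\zeta).\label{P}
\end{align}
Let
\begin{equation}\label{delta}
\Delta_a=2\alpha^2-\beta\gamma+\beta(\xi-\zeta)+\gamma(\xi-\eta),
\end{equation}
and define $P_b,P_c,\Delta_b,\Delta_c$ cyclically.

\begin{lem}\label{key}
If $\Delta_a\neq0$, then $b=c$ and $\eta=\zeta$. The same holds cyclically.
\end{lem}

\begin{proof}
Subtract the third equation \eqref{A3} from the second, using
\[
2(b-1)\zeta-2(c-1)\eta=(b-c)(\eta+\zeta)-(b+c-2)(\eta-\zeta).
\]
Together with $\frac12(P_b-P_c)=0$, this gives
\[
\begin{pmatrix}
a^2+2a-bc-\xi(\eta+\zeta) & \xi(b+c-2)\\[2pt]
\frac12(b+c-2) & 1-\xi
\end{pmatrix}
\begin{pmatrix} b-c\\[2pt] \eta-\zeta\end{pmatrix}=0 .
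\]
It suffices to show that the determinant of this matrix is $\Delta_a$. The determinant expands to
\[
a^2+2a-bc-\xi\Bigl[a^2+\tfrac12(b^2+c^2)+(1-\xi)(\eta+\zeta)+2(a-b-c+1)\Bigr].
\]
The equation $P_a+\frac12(P_b+P_c)=0$ reads
\[
a^2+\tfrac12(b^2+c^2)+(1-\xi)(\eta+\zeta)=2a+b+c-2\xi,
\]
so the determinant equals $a^2+2a-bc-\xi(4a-b-c+2-2\xi)$. Adding $P_a=0$, we obtain
\[
2(a-\xi)^2-(bc-\eta\zeta)+\xi(b+c-\eta-\zeta)
=2\alpha^2-(\beta\gamma+\beta\zeta+\gamma\eta)+\xi(\beta+\gamma)=\Delta_a. \qedhere
\]
\end{proof}

The last two terms of \eqref{delta} cancel in the cyclic sum, and therefore
\begin{equation}\label{sos}
\Delta_a+\Delta_b+\Delta_c=\alpha^2+\beta^2+\gamma^2+\tfrac12\bigl[(\alpha-\beta)^2+(\beta-\gamma)^2+(\gamma-\alpha)^2\bigr].
\end{equation}
This is positive, because $\beta=\gamma=0$ would give $bc=\eta\zeta=x^2$. So after a cyclic permutation $\Delta_a\ne0$, and Lemma~\ref{key} gives $b=c$ and $y^2=z^2$. Changing the signs of $x$ and $y$ if necessary, we may assume that
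\[
b=c,\qquad y=z,\qquad\text{and hence}\qquad \eta=\zeta=x,\qquad \beta=\gamma=b-x>0 .
\]

Now $P_b=(b-x)(b+x-2)$, so $b=2-x$ and $x<1$. Equation \eqref{A2} reads $2(b^2-x^2)=4y^2(b-x)$, so $y^2=1$. Changing the signs of $y$ and $z$ if necessary, we have $y=z=-1$ and $\xi=1/x$.

Next, $\Delta_b=(b-x)(2b-x-a)$. By Lemma~\ref{key}, either $a=c=2-x$ or $a=2b-x=4-3x$. In other words,
\[
a-1=k(1-x),\qquad k\in\{1,3\}.
\]
Finally,
\[
0=xP_a=x(a-1)^2+x^3-3x+2=(1-x)^2\bigl((k^2+1)x+2\bigr).
\]
For $k=1$ we get $x=-1$ and $K=K_2$. For $k=3$ we get $x=-1/5$ and $K=K_3$. This proves Proposition~\ref{list}. \qed

\section{The proof of Theorem~\ref{thm1}}\label{sec4}

We first show that $K_1$ and $K_2$ belong to the same class. Define $\Phi_1,\Phi_2\colon G/H\to F^3$ by
\begin{align*}
\Phi_1\bigl((f_1,f_2,f_3,f_4)H\bigr)&=(f_1f_2^{-1},\,f_2f_3^{-1},\,f_3f_4^{-1}),\\
\Phi_2\bigl((f_1,f_2,f_3,f_4)H\bigr)&=(f_1f_2^{-1},\,f_1f_3^{-1},\,f_1f_4^{-1}).
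\end{align*}
Both maps are diffeomorphisms, as one sees by using the representatives whose first entry is the identity. Both turn the action of $G$ into an action by left and right translations. So the pullbacks of the bi-invariant metric on $F^3$ given by $\langle\cdot,\cdot\rangle$ on each factor are invariant metrics on $G/H$. The vector $v\in V$ has coordinates
\[
(v_1+v_2+v_3,\ v_1-v_2-v_3,\ -v_1+v_2-v_3,\ -v_1-v_2+v_3)
\]
in $\mathbb R^4$, so the two pullbacks correspond to the quadratic forms
\[
4\bigl[(v_2+v_3)^2+(v_1-v_2)^2+(v_2-v_3)^2\bigr],\qquad
4\bigl[(v_2+v_3)^2+(v_1+v_3)^2+(v_1+v_2)^2\bigr].
\]
Their Gram matrices are
\[
4\begin{pmatrix}1&-1&0\\-1&3&0\\0&0&2\end{pmatrix}=8K_1^{-1},\qquad
4\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}=16K_2^{-1}.
\]
Thus the metrics given by $K_1$ and $K_2$ are isometric after rescaling.

It remains to separate $K_0$, $K_2$ and $K_3$. Since $\dim G/H=3p$, the number $S^3\Vol^{2/p}$ is unchanged by isometries and rescaling, and it is a fixed multiple of $S^3/D$. Evaluating \eqref{lagr} on the radial vector $K$ and using Euler's identity, we get $N/D=\tr K+3t$. Hence $S=\frac{3p}{2}(\tr K-t)$ for an Einstein metric. For $K_0$, $K_2$, $K_3$ the ratio $(\tr K-t)^3/D$ equals, respectively,
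\[
\frac{3^3}{1}=27,\qquad \frac{8^3}{16}=32,\qquad \frac{8^3}{432/25}=\frac{800}{27}.
\]
These numbers are distinct, so Theorem~\ref{thm1} follows from Proposition~\ref{list}. \qed

\begin{remark}
The classes of $K_0$ and $K_2$ are those of the standard metrics on $F^4/\diag(F)$ and on $F^3$. The third class is a Riemannian product. Give $F\times F^3/\diag(F)$ the product of $\langle\cdot,\cdot\rangle$ and $\frac53$ times the standard metric. Its pullback under
\[
(f_1,f_2,f_3,f_4)H\mapsto\bigl(f_1f_2^{-1},\,(f_1,f_3,f_4)\diag(F)\bigr)
\]
corresponds to the form $4(v_2+v_3)^2+\frac{20}{9}\bigl[(v_1+v_3)^2+(v_1+v_2)^2+(v_2-v_3)^2\bigr]$, whose Gram matrix is $16K_3^{-1}$.
\end{remark}

\begin{remark}
The $S_4$-orbits of $K_0,K_1,K_2,K_3$ have $1$, $12$, $4$ and $12$ elements. Hence there are exactly $29$ invariant Einstein metrics of a given volume, and they form isometry classes of sizes $1$, $16$ and $12$. This agrees with \cite[Table~1]{CNN}.
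\end{remark}

\begin{thebibliography}{99}

\bibitem{Bes}
A.L.~Besse, \emph{Einstein Manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem{CN}
Z.~Chen, Yu.G.~Nikonorov, \emph{Invariant Einstein metrics on generalized Wallach spaces}, arXiv:1511.02567.

\bibitem{CNN}
Z.~Chen, Yu.G.~Nikonorov, Yu.V.~Nikonorova, \emph{Invariant Einstein metrics on Ledger--Obata spaces}, Differential Geom. Appl. \textbf{50} (2017), 71--87; arXiv:1605.04747.

\bibitem{GL}
V.~Guti\'errez, J.~Lauret, \emph{Stability of standard Einstein metrics on homogeneous spaces of non-simple Lie groups}, arXiv:2301.04681.

\bibitem{LO}
A.J.~Ledger, M.~Obata, \emph{Affine and Riemannian $s$-manifolds}, J. Differential Geom. \textbf{2} (1968), 451--459.

\bibitem{LNF}
A.M.~Lomshakov, Yu.G.~Nikonorov, E.V.~Firsov, \emph{Invariant Einstein metrics on three-locally-symmetric spaces}, Siberian Adv. Math. \textbf{14} (2004), no.~3, 43--62.

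\bibitem{NN}
Y.~Nikolayevsky, Yu.G.~Nikonorov, \emph{On invariant Riemannian metrics on Ledger--Obata spaces}, Manuscripta Math. \textbf{158} (2019), 353--370; arXiv:1707.07115.

\bibitem{Nik2002}
Yu.G.~Nikonorov, \emph{Invariant Einstein metrics on the Ledger--Obata spaces}, Algebra i Analiz \textbf{14} (2002), no.~3, 169--185; English translation: St.~Petersburg Math. J. \textbf{14} (2003), no.~3, 487--497.

\bibitem{Nik2016}
Yu.G.~Nikonorov, \emph{Classification of generalized Wallach spaces}, Geom. Dedicata \textbf{181} (2016), 193--212; arXiv:1411.3131.

\bibitem{WZ}
M.~Wang, W.~Ziller, \emph{Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. \textbf{84} (1986), 177--194.

\end{thebibliography}

\end{document}
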